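\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\usepackage{mathptmx}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\myth}{\operatorname{th}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbb{E}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Natural}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ts}{\tilde{s}}
\newcommand{\tV}{\tilde{V}}
\newcommand{\tnu}{\tilde{\nu}}
\newcommand{\qed}{\hfill$\Box$}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A short proof of the $1$-RSB M\'ezard-Parisi ansatz\\ in the diluted $p$-spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Panchenko's theorem that $1$-RSB asymptotic Gibbs measures of the diluted $p$-spin models satisfy the M\'ezard-Parisi ansatz if the smaller overlap value $q_*$ is non-zero, and that $q_*$ is non-zero whenever there is an external field. The proof uses one cavity spin. When $q_*\neq 0$, a large number of weak clauses attached to this spin can imitate any external field. A covariance that vanishes by the $1$-RSB assumption must therefore vanish in every field, and the binomial series turns this into the independence of magnetizations required by the ansatz.
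\end{abstract}

\section{Introduction and main result}

In \cite{Mezard}, M\'ezard and Parisi proposed a description of the pure states of a diluted spin glass with one step of replica symmetry breaking ($1$-RSB). Its main feature is that the magnetizations of different spins fluctuate independently as one passes from one pure state to another. For $1$-RSB asymptotic Gibbs measures of the diluted $p$-spin models, this was proved by Panchenko in \cite{1RSB}, except when the external field and the smaller overlap value both vanish. He then treated finite-RSB measures in \cite{rRSB} and, recently, obtained an approximate form of the ansatz for general overlap distributions in \cite{MPformula}, which yields the M\'ezard-Parisi formula for the free energy for even $p$. Another proof of that formula was given in \cite{OAI}. The structural results in \cite{rRSB, MPformula} concern a modified model, in which a Gaussian external field and order $N$ clauses of every arity are added to the Hamiltonian, so they do not contain the theorem of \cite{1RSB}. In this paper we prove that theorem, under its original hypotheses, by a much shorter argument.

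Fix an integer $p\geq 2$ and parameters $\lambda>0$, $\beta>0$ and $h\in\Reals$. The diluted $p$-spin model has the Hamiltonian
\begin{equation}
H_N(\sigma)=\beta\sum_{k\leq \pi(\lambda N)} g_k\,\sigma_{i_{1,k}}\cdots\sigma_{i_{p,k}}+h\sum_{i\leq N}\sigma_i,
\qquad \sigma\in\{-1,+1\}^N.
\label{Ham}
\end{equation}
Here $\pi(c)$ denotes a Poisson random variable with mean $c$, the couplings $g_k$ are standard Gaussian, the indices $i_{j,k}$ are uniform on $\{1,\ldots,N\}$, and all of them are independent. As in \cite{1RSB}, the Gibbs measure $G_N$ is proportional to $\exp(H_N+h_N^1+h_N^2)$, where $h_N^1$ and $h_N^2$ are two perturbations, recalled in Section \ref{Sec2}, whose contribution to the free energy per spin tends to zero.

\medskip
\noindent
\textbf{Asymptotic Gibbs measures.} Consider the array of all spins of a sequence of replicas from $G_N$, and take a subsequential limit of its law under $\e G_N^{\otimes\infty}$. By the Aldous-Hoover theorem \cite{Aldous, Hoover}, the limit is encoded by a random probability measure $G$ on the set of functions $\sigma\in L^2([0,1],dv)$ with $|\sigma|\leq 1$. To generate the limiting array, one samples $(\sigma^\ell)_{\ell\geq1}$ independently from $G$, takes independent uniform variables $(v_i)_{i\geq 1}$ on $[0,1]$, and then draws independent signs with means $\sigma^\ell(v_i)$. Following \cite{Pspins}, we call $G$ an asymptotic Gibbs measure.

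\medskip
\noindent
\textbf{The $1$-RSB M\'ezard-Parisi ansatz.} The measure $G$ is $1$-RSB if the scalar product, or overlap, takes two non-random values $q_*<q^*$ on its support. Then $G$ consists of atoms $\sigma_\alpha$, the pure states, with
$$
\sigma_\alpha\cdot\sigma_\alpha=q^* \ \mbox{ and }\ \sigma_\alpha\cdot\sigma_\gamma=q_* \ \mbox{ for }\ \alpha\neq\gamma.
$$
We label them so that the weights $V_\alpha=G(\{\sigma_\alpha\})$ decrease. Throughout the paper, the letter $\omega$ with various indices denotes independent uniform random variables on $[0,1]$. The ansatz consists of three statements.
\begin{enumerate}
\item[(a)] The sequence $(V_\alpha)_{\alpha\geq 1}$ is independent of the magnetizations $(\sigma_\alpha(v_i))_{\alpha,i\geq 1}$.

\item[(b)] For some $\zeta\in(0,1)$, the law of $(V_\alpha)_{\alpha\geq1}$ is Poisson-Dirichlet $PD(\zeta)$. This is the law of $(r_\alpha/\sum_\gamma r_\gamma)_{\alpha\geq1}$, where $r_1>r_2>\ldots$ are the points of a Poisson process with intensity $\zeta r^{-1-\zeta}dr$ on $(0,\infty)$.

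\item[(c)] For some measurable $F:[0,1]^3\to[-1,1]$,
\begin{equation}
\bigl(\sigma_\alpha(v_i)\bigr)_{\alpha,i\geq1}\stackrel{d}{=}\bigl(F(\omega,\omega^i,\omega^i_\alpha)\bigr)_{\alpha,i\geq1}.
\label{MP}
\end{equation}
\end{enumerate}
We will prove the following, which is Theorem 1 in \cite{1RSB}.

\begin{theorem}\label{Th1}
Let $G$ be a $1$-RSB asymptotic Gibbs measure. If $h\neq0$ then $q_*\neq 0$. For any $h\in\Reals$, if $q_*\neq0$ then $G$ satisfies the M\'ezard-Parisi ansatz.
\end{theorem}

Let us describe the idea. The $1$-RSB assumption implies that the magnetization of one spin, viewed as a function of the pure state, is uncorrelated with any function of the other magnetizations. To get (c), we need to replace `uncorrelated' by `independent'. By the cavity equations, this spin can be regarded as a new one, attached to the system by any number of clauses with any couplings. We choose $n$ additional couplings of order $1/n$ so that, by the law of large numbers, they exert the same prescribed field in every pure state. The covariance then vanishes in every external field, and the dependence on the field determines all the moments of the magnetization.

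The plan of passing a vanishing covariance through the cavity equations and then varying the couplings is taken from \cite{1RSB}. The proof there uses two cavity spins, and first shows by an approximation argument that their reweighted mean magnetizations are the same in all states. It continues with an analysis of high order derivatives in the couplings, an induction on moments that depends on parity, and a passage from products of $p-1$ magnetizations back to single ones, with separate arguments for $h=0$ and $h\neq 0$. The weak clauses, which are the new ingredient here, make all of these steps unnecessary. In \cite{rRSB, MPformula} a variable field is available because it was added to the Hamiltonian, while we produce it from the clauses of the model itself.

In Section \ref{Sec2}, we recall the results of \cite{Pspins, HEPS} that are the starting point both in \cite{1RSB} and here. In Section \ref{Sec3}, we express them in terms of the empirical distribution of the pure states. Section \ref{Sec4} contains the weak clause argument and the proof of Theorem \ref{Th1}. In Section \ref{Sec5}, which is not needed for Theorem \ref{Th1}, we recover the complementary result of \cite{1RSB} about the case $q_*=0$.

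\section{Properties ensured by the perturbations}\label{Sec2}

\textbf{The first perturbation.} Let $(g_{N,\ell})_{\ell\geq1}$ be independent centered Gaussian processes on $\{-1,+1\}^N$ with covariances $(N^{-1}\sum_{i}\sigma_i^1\sigma_i^2)^\ell$, take $\kappa\in(1/4,1/2)$, and set
$$
h_N^1(\sigma)=N^\kappa\sum_{\ell\geq1}2^{-\ell}x_\ell^N g_{N,\ell}(\sigma).
$$
The parameters $x_\ell^N\in[0,3]$ are chosen so that the Ghirlanda-Guerra identities \cite{GG} hold in the limit. By Theorem 1 and Corollary 1 in \cite{HEPS} (see also \cite{AP}), every $1$-RSB asymptotic Gibbs measure then satisfies (a), (b) and the following weak form of (c).
\begin{enumerate}
\item[(c)$'$] For some measurable $f:[0,1]^4\to[-1,1]$,
\begin{equation}
\bigl(\sigma_\alpha(v_i)\bigr)_{\alpha,i\geq1}\stackrel{d}{=}\bigl(f(\omega,\omega_\alpha,\omega^i,\omega^i_\alpha)\bigr)_{\alpha,i\geq1}.
\label{AH}
\end{equation}
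\end{enumerate}
The problem is to remove the variable $\omega_\alpha$, which is shared by all sites. When $h=0$ and $q_*=0$, neither \cite{1RSB} nor the present paper does this, but one has the following (Theorem 2 in \cite{1RSB}).

\begin{theorem}\label{Th2}
We have $q_*=0$ if and only if, for almost all $(w,u,v)$, the function $f(w,u,v,\,\cdot\,)$ has a symmetric distribution under the Lebesgue measure on $[0,1]$.
\end{theorem}

\noindent
\textbf{The second perturbation.} Let $c_N\uparrow\infty$ with $c_{N+1}-c_N\to0$, write $\Av$ for the average over $\eps=\pm1$, and set
$$
h_N^2(\sigma)=\sum_{\ell\leq\pi(c_N)}\log\Av\exp\Bigl(h\eps+\beta\eps\sum_{k\leq\pi_\ell(\lambda p)}g_{k,\ell}\,\sigma_{i_{1,k,\ell}}\cdots\sigma_{i_{p-1,k,\ell}}\Bigr),
$$
with new independent Poisson variables, Gaussian couplings and uniform indices. This term ensures the cavity equations of \cite[Theorem 1]{Pspins}. The two perturbations can be used together and with any $h$, as they are in \cite{1RSB}; a detailed account of such a joint construction is given in \cite{GGcav}.

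We need the cavity equations with only one cavity spin, and we state them using (a) and (c)$'$. Let $I$ range over the sites $i\geq1$ and over additional sites $(j,k)$, $j\leq p-1$, $k\geq1$, which will be the neighbours of the cavity spin. Independently of the weights $(V_\alpha)$, let
$$
s_I^\alpha=f(\omega,\omega_\alpha,\omega^I,\omega_\alpha^I),\qquad z_k^\alpha=\prod_{j\leq p-1}s_{j,k}^\alpha.
$$
Let $\TT=\bigcup_{d\geq0}(-1,1)^d$. For $t=(t_1,\ldots,t_d)\in\TT$ and $y\in\Reals$, define
\begin{equation}
X^\alpha(t,y)=\Av e^{y\eps}\prod_{k\leq d}(1+t_kz_k^\alpha\eps),\qquad
\xi^\alpha(t,y)=\frac{\Av\eps e^{y\eps}\prod_{k\leq d}(1+t_kz_k^\alpha\eps)}{X^\alpha(t,y)}.
\label{X}
\end{equation}
Note that $\xi^\alpha=\partial_y\log X^\alpha\in[-1,1]$ and that $X^\alpha$ lies between two positive constants, locally uniformly in $(t,y)$. The actual cavity spin corresponds to $y=h$ and to $t$ equal to
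$$
\tau=\bigl(\myth(\beta g_k)\bigr)_{k\leq\pi(\lambda p)},
$$
which is independent of everything else. The magnetizations before and after it is attached, and the new weights, are
\begin{gather*}
s^\alpha=(s_1^\alpha,s_2^\alpha,s_3^\alpha,\ldots),\qquad
\ts^\alpha=(\xi^\alpha(\tau,h),s_2^\alpha,s_3^\alpha,\ldots),\\
\tV_\alpha=\frac{V_\alpha X^\alpha(\tau,h)}{\sum_\gamma V_\gamma X^\gamma(\tau,h)}.
\end{gather*}
The cavity equations state that, for any finite sets $C_1,\ldots,C_L\subseteq\Natural$,
\begin{equation}
\e\prod_{\ell\leq L}\sum_{\alpha\geq1}V_\alpha\prod_{i\in C_\ell}s_i^\alpha
=\e\prod_{\ell\leq L}\sum_{\alpha\geq1}\tV_\alpha\prod_{i\in C_\ell}\ts_i^\alpha.
\label{SC}
\end{equation}
In \cite{Pspins} they are written in terms of $\pm1$ spins, with the $k$th clause contributing the factor $\exp(\beta g_kZ_k\eps)=\ch(\beta g_k)(1+\tau_kZ_k\eps)$, where $Z_k$ is the product of the spins at the sites $(j,k)$, $j\leq p-1$. Averaging the independent signs in the state $\alpha$ replaces $Z_k$ by $z_k^\alpha$, and the factors $\ch(\beta g_k)$ cancel in the normalization, which gives (\ref{SC}).

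From now on, we use nothing about the $1$-RSB measure $G$ except (a), (b), (c)$'$ and (\ref{SC}).

\section{The empirical distribution of the pure states}\label{Sec3}

Let $\FF$ be the $\sigma$-algebra generated by $\omega$, $(\omega^I)$ and $\tau$, and let $\e_\alpha$ be the expectation in $\omega_\alpha$ and $(\omega_\alpha^I)$. Define two $\FF$-measurable random probability measures on $[-1,1]^{\Natural}$ by
\begin{equation}
\nu(\varphi)=\e_\alpha\,\varphi(s^\alpha),\qquad
\tnu(\varphi)=\frac{\e_\alpha\,\varphi(\ts^\alpha)X^\alpha(\tau,h)^\zeta}{\e_\alpha\, X^\alpha(\tau,h)^\zeta}.
\label{nu}
\end{equation}
They do not depend on $\alpha$. We denote the coordinates on $[-1,1]^\Natural$ by $x_1,x_2,\ldots$. Given $\FF$, the vectors $s^\alpha$ are i.i.d. with law $\nu$, so $\nu$ is their limiting empirical distribution. Our goal is to show that it is a product measure.

Let us first see what the overlaps say about $\nu$. By the law of large numbers for $(v_i)$ and (\ref{AH}), almost surely,
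\begin{equation}
\lim_{n\to\infty}\frac1n\sum_{i\leq n}s_i^\alpha s_i^\gamma=
\begin{cases}q^*,&\alpha=\gamma,\\ q_*,&\alpha\neq\gamma.\end{cases}
\label{overlap}
\end{equation}
We combine this with the following observation, as in Lemma 1 of \cite{1RSB}.

\begin{lemma}\label{Lem1}
If $Y,Y'$ are i.i.d. vectors in a separable Hilbert space and $Y\cdot Y'$ is almost surely equal to a constant $c$, then $Y$ is almost surely constant and $\|Y\|^2=c$.
\end{lemma}
\textbf{Proof.} By continuity, $a\cdot b=c$ for all $a,b$ in the support of the law of $Y$, including $a=b$. Hence $\|a-b\|^2=c-2c+c=0$. \qed

\medskip
\noindent
Write $f^{(k)}(w,u,v)=\int_0^1f(w,u,v,x)^k\,dx$. For $\alpha\neq\gamma$, the law of large numbers given $\omega,\omega_\alpha,\omega_\gamma$ identifies the limit in (\ref{overlap}) with $\int f^{(1)}(\omega,\omega_\alpha,v)f^{(1)}(\omega,\omega_\gamma,v)\,dv$. Let $m(w,v)=\int f^{(1)}(w,u,v)\,du$. Applying Lemma \ref{Lem1} conditionally on $\omega$, we get that, almost everywhere,
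\begin{equation}
f^{(1)}(w,u,v)=m(w,v) \ \mbox{ and }\ \int_0^1m(w,v)^2\,dv=q_*.
\label{mean}
\end{equation}
If $Q$ is a monomial in $x_2,x_3,\ldots$, integrating in $\omega_\alpha^1$ first now gives, almost surely,
\begin{equation}
\nu(x_1)=m(\omega,\omega^1) \ \mbox{ and }\ \nu(x_1Q)=\nu(x_1)\nu(Q).
\label{uncorr}
\end{equation}

Next, we turn to the cavity equations. We will use the standard invariance property of the Poisson-Dirichlet weights (\cite{BS}; Theorem 2.6 in \cite{SKmodel}). Suppose that $(X_\alpha,Y_\alpha)$ are i.i.d. pairs independent of $(V_\alpha)$, where $X_\alpha$ is positive and bounded and $Y_\alpha$ takes values in a Polish space. Then the numbers $V_\alpha X_\alpha$ are almost surely distinct and, if the bijection $\rho$ lists them in decreasing order, the marks $Y_{\rho(\alpha)}$ are i.i.d. and have the law of $Y_1$ under the density $X_1^\zeta/\e X_1^\zeta$. The next lemma is a variant of Theorem 3 in \cite{1RSB} that keeps track of the non-cavity sites.

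\begin{lemma}\label{Lem2}
The random measures $\nu$ and $\tnu$ have the same distribution.
\end{lemma}
\textbf{Proof.} Sample i.i.d. indices $(\alpha_\ell)_{\ell\geq1}$ from the weights $(V_\alpha)$, and then independent signs $S_i^\ell$ with means $s_i^{\alpha_\ell}$. Construct $\tilde S$ from $(\tV_\alpha)$ and $(\ts^\alpha)$ in the same way. The two sides of (\ref{SC}) are the joint moments of these arrays of signs, so $S\stackrel{d}{=}\tilde S$. It is enough to describe one measurable procedure that almost surely recovers $\nu$ from $S$ and $\tnu$ from $\tilde S$.

Each step is an application of the strong law of large numbers. By (\ref{overlap}), for $\ell\neq\ell'$ the limit of $n^{-1}\sum_{i\leq n}S_i^\ell S_i^{\ell'}$ is $q^*$ if $\alpha_\ell=\alpha_{\ell'}$ and $q_*$ otherwise. Thus $S$ determines the partition of $\Natural$ into the classes $\{\ell:\alpha_\ell=\alpha\}$. Such a class has density $V_\alpha>0$, and the limiting average of $S_i^\ell$ over it is $s_i^\alpha$. Listing the classes by decreasing density, we obtain the sequence $(s^\alpha)_{\alpha\geq1}$, and then its limiting empirical distribution $\nu$.

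Changing the first coordinate does not affect (\ref{overlap}). The same procedure applied to $\tilde S$ therefore produces the vectors $\ts^\alpha$, listed by decreasing $\tV_\alpha$. By the invariance property, conditionally on $\FF$, this list is i.i.d. with law $\tnu$, so its limiting empirical distribution is $\tnu$. \qed

\section{Proof of Theorem \ref{Th1}}\label{Sec4}

The main step is to extend (\ref{uncorr}) from $x_1$ to all its powers.

\begin{lemma}\label{Lem3}
Suppose that $q_*\neq0$. For any monomial $Q$ in $x_2,x_3,\ldots$ and any $k\geq1$, we have $\Cov_\nu(x_1^k,Q)=0$ almost surely.
\end{lemma}
\textbf{Proof.} We fix $\alpha$, omit it from $X,\xi$ and $z_k$, and also write $Q$ for the random variable $Q(s^\alpha)=Q(\ts^\alpha)$. Let $\la\,\cdot\,\ra_{t,y}$ be the expectation $\e_\alpha$ with the density $X(t,y)^\zeta/\e_\alpha X(t,y)^\zeta$, and let
\begin{equation}
D(t,y)=\la\xi(t,y)Q\ra_{t,y}-\la\xi(t,y)\ra_{t,y}\la Q\ra_{t,y}=\frac1\zeta\,\frac{\partial}{\partial y}\la Q\ra_{t,y}.
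\label{D}
\end{equation}
By (\ref{uncorr}) and Lemma \ref{Lem2}, $D(\tau,h)=\Cov_{\tnu}(x_1,Q)=0$ almost surely. The random function $D(\,\cdot\,,h)$ depends only on $\omega$ and $(\omega^I)$ and is continuous on each cube $(-1,1)^d$. The vector $\tau$ is independent of it and falls in any non-empty open subset of any of these cubes with positive probability. Hence, almost surely,
\begin{equation}
D(t,h)=0 \ \mbox{ for all }\ t\in\TT.
\label{allt}
\end{equation}

We now use this freedom to shift the field. Let
$$
b_k=q_*^{1-p}\prod_{j\leq p-1}m(\omega,\omega^{j,k}).
$$
Given $\omega$ and $\omega_\alpha$, the variables $b_kz_k$ are bounded and i.i.d., and their mean is $1$ by (\ref{mean}). Therefore, almost surely,
\begin{equation}
\lim_{n\to\infty}\frac1n\sum_{k\leq n}b_kz_k=1.
\label{LLN}
\end{equation}
By Fubini's theorem, for almost every value of $\omega$ and $(\omega^I)$, the statement (\ref{allt}) holds and (\ref{LLN}) holds almost surely in the variables integrated by $\e_\alpha$. Fix such a value, so that the $b_k$ become constants. Given $t\in(-1,1)^d$ and $y\in\Reals$, the vector
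$$
t^n=\Bigl(t_1,\ldots,t_d,\frac{yb_{d+1}}n,\ldots,\frac{yb_n}n\Bigr)
$$
belongs to $\TT$ for large $n$. The additional clauses contribute to (\ref{X}) the factor
$$
\prod_{d<k\leq n}\Bigl(1+\frac{yb_kz_k\eps}n\Bigr)
=\exp\Bigl(\frac{y\eps}n\sum_{d<k\leq n}b_kz_k+O(n^{-1})\Bigr)\longrightarrow e^{y\eps},
$$
and the exponent is uniformly bounded. Thus $X(t^n,h)\to X(t,h+y)$ and $\xi(t^n,h)\to\xi(t,h+y)$, and bounded convergence gives
$$
D(t,h+y)=\lim_{n\to\infty}D(t^n,h)=0.
$$

By (\ref{D}), this means that $\la Q\ra_{t,h+y}$ does not depend on $y$. Taking $t=\tau$, we get $\la Q-\tnu(Q)\ra_{\tau,h+y}=0$ for all $y$. Since $e^{y\eps}=\ch(y)(1+\eps\myth y)$, we have
$$
X(\tau,h+y)=\ch(y)\,X(\tau,h)\bigl(1+\xi(\tau,h)\myth y\bigr),
$$
and, setting $a=\myth y$, we conclude that for all $a\in(-1,1)$,
$$
0=\tnu\Bigl((1+ax_1)^\zeta\bigl(Q-\tnu(Q)\bigr)\Bigr)=\sum_{k\geq1}\binom{\zeta}{k}a^k\Cov_{\tnu}(x_1^k,Q).
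$$
The binomial series can be integrated term by term because $|x_1|\leq1$. None of its coefficients is zero, because $0<\zeta<1$. Hence $\Cov_{\tnu}(x_1^k,Q)=0$ for all $k$ almost surely and, by Lemma \ref{Lem2}, the same holds for $\nu$. \qed

\medskip
\noindent
\textbf{Proof of Theorem \ref{Th1}.} With probability $e^{-\lambda p}$ the cavity spin has no clauses, and then $\tnu(x_1)=\myth h$. By (\ref{mean}), (\ref{uncorr}) and Lemma \ref{Lem2},
\begin{equation}
q_*=\e\bigl[\nu(x_1)^2\bigr]=\e\bigl[\tnu(x_1)^2\bigr]\geq e^{-\lambda p}\myth^2h,
\label{qlower}
\end{equation}
which proves the first claim.

Now suppose that $q_*\neq0$. The law of $\nu$ is invariant under permutations of the coordinates, so Lemma \ref{Lem3} applies to any coordinate $x_i$ and any monomial in the remaining ones. Splitting off one coordinate at a time, we see that, almost surely,
$$
\nu(x_1^{k_1}\cdots x_n^{k_n})=\nu(x_1^{k_1})\cdots\nu(x_n^{k_n})
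$$
for all $n$ and $k_1,\ldots,k_n$. Since the coordinates are bounded, $\nu$ is a product measure. Consequently, given $\omega$ and $(\omega^i)$, all the entries of the array $(s_i^\alpha)_{\alpha,i\geq1}$ are independent, and $s_i^\alpha$ has the law of $f(\omega,u,\omega^i,x)$ with $(u,x)$ uniform on $[0,1]^2$. Take a measure-preserving map $(\psi_1,\psi_2):[0,1]\to[0,1]^2$ and set
$$
F(w,v,x)=f\bigl(w,\psi_1(x),v,\psi_2(x)\bigr).
$$
The array $(F(\omega,\omega^i,\omega_\alpha^i))_{\alpha,i\geq1}$ has the same conditional law as $(s_i^\alpha)_{\alpha,i\geq1}$. By (\ref{AH}), this proves (\ref{MP}). \qed

\section{Proof of Theorem \ref{Th2}}\label{Sec5}

If the distributions in question are symmetric then $f^{(1)}=0$, and $q_*=0$ by (\ref{mean}). Conversely, let $q_*=0$. Then $m=0$ by (\ref{mean}) and $h=0$ by (\ref{qlower}). By (\ref{uncorr}) and Lemma \ref{Lem2}, $\tnu(x_1Q)=0$ almost surely for every monomial $Q$ in $x_2,x_3,\ldots$. Just as in (\ref{allt}), we may replace $\tau$ in this identity by any $t\in\TT$. Following Section 7 of \cite{1RSB}, we take two clauses and get, almost surely,
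$$
\e_\alpha\,Q\,(t_1z_1+t_2z_2)(1+t_1t_2z_1z_2)^{\zeta-1}=0 \ \mbox{ for all }\ t_1,t_2\in(-1,1).
$$
The coefficient of $t_1^{k+1}t_2^k$ shows that $\e_\alpha\,Q\,z_1^{k+1}z_2^k=0$. Let $k\geq2$ be even, and choose $Q=\prod_{j\leq p-1}x_{2j}^{k+1}x_{2j+1}^k$. After integrating out $(\omega_\alpha^I)$, the last identity says that the function
$$
Y(u)=\prod_{j\leq p-1}f^{(k+1)}(\omega,u,\omega^{j,1})\,f^{(k)}(\omega,u,\omega^{j,2})
$$
is orthogonal in $L^2([0,1],du)$ to a copy of itself that is independent given $\omega$. By Lemma \ref{Lem1}, $Y=0$ almost surely. Integrating $Y^2$ in the site variables, we find that, for almost all $(w,u)$,
$$
\int_0^1f^{(k+1)}(w,u,v)^2\,dv\,\int_0^1f^{(k)}(w,u,v)^2\,dv=0.
$$
The case $\alpha=\gamma$ of (\ref{overlap}) gives $\int f^{(2)}(w,u,v)\,dv=q^*>0$, so $f(w,u,\,\cdot\,,\,\cdot\,)$ does not vanish almost everywhere and, since $k$ is even, the second integral is positive. Hence $f^{(k+1)}=0$ almost everywhere. Together with $f^{(1)}=m=0$, this shows that all odd moments of the bounded function $f(w,u,v,\,\cdot\,)$ vanish for almost all $(w,u,v)$, so its distribution is symmetric. \qed

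\begin{thebibliography}{99}

\bibitem{Aldous} Aldous, D.: Exchangeability and related topics. \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIII. Lecture Notes in Math. 1117, 1--198. Springer (1985)

\bibitem{AP} Austin, T., Panchenko, D.: A hierarchical version of the de Finetti and Aldous-Hoover representations. Probab. Theory Related Fields \textbf{159}, 809--823 (2014)

\bibitem{BS} Bolthausen, E., Sznitman, A.-S.: On Ruelle's probability cascades and an abstract cavity method. Comm. Math. Phys. \textbf{197}, 247--276 (1998)

\bibitem{GG} Ghirlanda, S., Guerra, F.: General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity. J. Phys. A \textbf{31}, 9149--9155 (1998)

\bibitem{Hoover} Hoover, D.N.: Row-column exchangeability and a generalized model for probability. Exchangeability in Probability and Statistics (Rome, 1981), 281--291. North-Holland (1982)

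\bibitem{Mezard} M\'ezard, M., Parisi, G.: The Bethe lattice spin glass revisited. Eur. Phys. J. B \textbf{20}, 217--233 (2001)

\bibitem{OAI} OpenAI: The M\'ezard-Parisi formula for diluted spin glasses. Preprint, github.com/openai/math (2026)

\bibitem{Pspins} Panchenko, D.: Spin glass models from the point of view of spin distributions. Ann. Probab. \textbf{41}, 1315--1361 (2013)

\bibitem{SKmodel} Panchenko, D.: The Sherrington-Kirkpatrick Model. Springer Monographs in Mathematics. Springer (2013)

\bibitem{1RSB} Panchenko, D.: Structure of $1$-RSB asymptotic Gibbs measures in the diluted $p$-spin models. J. Stat. Phys. \textbf{155}, 1--22 (2014). arXiv:1308.1944

\bibitem{HEPS} Panchenko, D.: Hierarchical exchangeability of pure states in mean field spin glass models. Probab. Theory Related Fields \textbf{161}, 619--650 (2015)

\bibitem{rRSB} Panchenko, D.: Structure of finite-RSB asymptotic Gibbs measures in the diluted spin glass models. J. Stat. Phys. \textbf{162}, 1--42 (2016). arXiv:1406.4702

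\bibitem{MPformula} Panchenko, D.: The M\'ezard-Parisi formula. arXiv:2610.39545 (2026)

\bibitem{GGcav} Panchenko, D.: Ghirlanda-Guerra identities and cavity equations for diluted spin glass models. arXiv:2610.39542 (2026)

\end{thebibliography}

\end{document}
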